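\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kb}{{\bar k}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sat}{\mathcal S}
\newcommand{\NN}{\mathcal N}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fX}{\mathfrak X}
\newcommand{\oU}{\overline U}
\newcommand{\oN}{\overline N}
\newcommand{\bG}{\mathbf G}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{coroll}[equation]{Corollary}
\theoremstyle{definition}
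\newtheorem{df}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Satake transform for arbitrary coefficients]{A Satake isomorphism in
characteristic $p$ for reducible representations and Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an unramified reductive group, or more generally an unramified
Kac--Moody group, over a local field $F$ with finite residue field $k$, and let
$K \subset G(F)$ be hyperspecial. For arbitrary representations $V$, $V'$ of
$G(k)$ over $\kb$ we give an explicit formula for the Satake transform of a
$K$-biequivariant function $G(F) \to \Hom(V,V')$. It determines the kernel, the
image and the inverse of the transform. For reductive $G$ and irreducible $V$,
$V'$ these were found by Herzig and by Abe--Herzig--Vign\'eras. In the Kac--Moody
case the formula is governed by the imaginary coroots.
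\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the theorem}

Let $F$ be a non-archimedean local field of any characteristic. We write $\OO$
for its integers, $\varpi$ for a uniformiser, $k$ for the residue field and $p$
for the characteristic of $k$. If $G$ is an unramified reductive group and $V$ is
an irreducible representation of $G(k)$ over $\kb$, the Satake transform
identifies the Hecke algebra of $V$ with the monoid algebra of the antidominant
coweights \cite[Thm.~1.2]{Her}, \cite{HV}. We will compute the transform without
any hypothesis on $V$, and we will allow $G$ to be a Kac--Moody group.

Fix a generalised Cartan matrix, not necessarily symmetrisable, and realise it by
a lattice $\widetilde Y$, linearly independent simple coroots
$\alpha_i^\vee \in \widetilde Y$ and linearly independent simple roots
$\alpha_i \in \Hom(\widetilde Y,\Z)$. Let $\bG$ be the associated group functor of
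Tits \cite{Tits}. Let $\sigma$ be an automorphism of finite order of these data,
all of whose orbits on the Dynkin diagram are of finite type. Let
$\widetilde F/F$ be unramified of degree the order of $\sigma$, with integers
$\widetilde\OO$ and residue field $\tilde k$. Composed with Frobenius, $\sigma$
acts on $\bG(\widetilde F)$ and $\bG(\tilde k)$. The groups of fixed points are
denoted by $G(F)$ and $G(k)$. Let $K \subset G(F)$ consist of the elements that
stabilise the standard $\widetilde\OO$-lattice in every irreducible integrable
highest weight module. There is a surjective reduction map $K \to G(k)$
(Lemma~\ref{lm:structure}). When the matrix is of finite type, the pairs $(G,K)$
so obtained are the unramified reductive groups with their hyperspecial subgroups.

Let $T$, $U$, $\oU$ be the standard torus and the positive and negative unipotent
subgroups. Put $Y = \widetilde Y^\sigma$ and $\varpi^\mu = \mu(\varpi)$ for
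$\mu \in Y$. Let $\Delta$ be the set of $\sigma$-orbits on the diagram. For
$a \in \Delta$ put $a^\vee = \sum_{i \in a} \alpha_i^\vee$ and
$\langle \mu,a\rangle = \langle \mu,\alpha_i\rangle$, where $i \in a$ is arbitrary.
Let $Y_-$ be the monoid of antidominant $\mu$, those with
$\langle\mu,a\rangle \le 0$ for all $a$. Put $Q^+ = \sum_a \Z_{\ge 0}a^\vee$, and
write $\lambda \le \mu$ if $\mu - \lambda \in Q^+$. A subset of $Y$ is
\emph{bounded below} if finitely many translates of $Q^+$ cover it. For an abelian
group $A$, let $A\ls Y$ be the group of series $c = \sum c(\mu)e^\mu$ whose support
is bounded below.

For representations $V$, $V'$ of $G(k)$, let $\HH_G(V,V')$ be the space of functions
$f : G(F) \to \Hom(V,V')$ that satisfy $f(k_1gk_2) = k_1f(g)k_2$ for $k_i \in K$ and
are supported on $\bigcup_{\lambda \in \Sigma} K\varpi^\lambda K$ for some
$\Sigma \subset Y_-$ that is bounded below. For reductive $G$ the last condition
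just says that the support is compact. The \emph{Satake transform} is
\begin{align*}
  \Sat : \HH_G(V,V') &\to \Hom(V^{U(k)},V'^{U(k)})\ls Y,\\
  f &\mapsto \sum_{\mu \in Y} e^\mu \sum_{u \in U(F)/U(\OO)}
       f(\varpi^\mu u)\Big|_{V^{U(k)}}.
\end{align*}
It takes convolution to multiplication (Lemma~\ref{lm:hom}). In particular it is an
algebra homomorphism on $\HH_G(V) = \HH_G(V,V)$.

Our formula uses the Hecke operators on $V^{U(k)}$. Put $\fX = \Z[G(k)/U(k)]$. The
Hecke ring $\fH = \fX^{U(k)}$ acts on $V^{U(k)}$ by
$(\sum m_x\, xU(k))v = \sum m_x\, xv$. It maps isomorphically onto the coinvariants
$\fX_{\oU(k)}$ (Lemma~\ref{lm:finite}). For $g \in G(k)$ let $\tau_g^* \in \fH$ be
the element that has the same class in $\fX_{\oU(k)}$ as $gU(k)$.

Each $a \in \Delta$ gives a reductive subgroup $M_a \supset T$ of semisimple rank
one. The simply connected cover of its derived group is $\SL_2$ or $\SU_3$ over an
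unramified extension of $F$, with residue field $k_a$ say. For $x \in k_a^\times$
let $n_a(x) \in M_a(k)$ be the image of
$\left(\begin{smallmatrix}0&x\\-x^{-1}&0\end{smallmatrix}\right) \in \SL_2(k_a)$,
where in $\SU_3$ we use the $\SL_2$ of the highest root. Put $n_a = n_a(1)$ and
\[ \theta_a = -\sum_{x \in k_a^\times} \tau^*_{n_a(x)}. \]

\begin{df}\label{df:folded}
Let $A$ be an $\fH$-bimodule. A series $c \in A\ls Y$ is \emph{folded} if, whenever
$\mu \in Y$ and $a \in \Delta$ satisfy $\langle \mu,a\rangle > 0$,
\[
 c(\mu) = \begin{cases}
   \tau^*_{n_a}\; c(\mu - a^\vee)\; \tau^*_{n_a^{-1}}
        & \text{if } \langle \mu - a^\vee,a\rangle < 0,\\
   c(\mu - a^\vee)\;\theta_a & \text{if } \langle \mu - a^\vee,a\rangle \ge 0.
 \end{cases}
\]
\end{df}

Since the support of $c$ is bounded below, these rules compute every coefficient of
a folded series, in finitely many steps, from its coefficients on $Y_-$.

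\begin{thm}\label{thm:main}
There is a unique folded series $E \in (\fH \otimes \kb)\ls Y$ with $E(0) = 1$ and
$E(\lambda) = 0$ for all other $\lambda \in Y_-$. It is invertible.

Let $V$, $V'$ be any representations of $G(k)$ over $\kb$ and let
$f \in \HH_G(V,V')$. There is a unique folded series $f^\sharp$ with
$f^\sharp(\lambda) = f(\varpi^\lambda)|_{V^{U(k)}}$ for all $\lambda \in Y_-$, and
\[ \Sat f = f^\sharp \cdot E^{-1}. \]
\end{thm}

Thus $f(\varpi^\lambda)|_{V^{U(k)}}$ is recovered as the coefficient of $e^\lambda$
in $\Sat f\cdot E$.

For $\lambda \in Y_-$ let $L_\lambda(k)$ be generated by $T(k)$ and the $M_a(k)$ with
$\langle\lambda,a\rangle = 0$. Let $U^\lambda(k)$ be the normal subgroup of $U(k)$
generated by the groups of those roots that do not vanish on $\lambda$, and define
$\oU{}^\lambda(k) \subset \oU(k)$ likewise. Let $\Hom_\lambda(V,V')$ be the space of
$L_\lambda(k)$-linear maps $V \to V'$ that factor through
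$V_{\oU{}^\lambda(k)} \to V'^{U^\lambda(k)}$.

\begin{coroll}\label{cor:image}
Let $V$, $V'$ be any representations of $G(k)$ over $\kb$.
\begin{enumerate}
\item The kernel of $\Sat$ consists of the $f$ all of whose values vanish on the
subrepresentation generated by $V^{U(k)}$.
\item The image of $\Sat$ consists of the series $cE^{-1}$, where $c$ is folded and
$c(\lambda)$ extends to an element of $\Hom_\lambda(V,V')$ for each
$\lambda \in Y_-$.
\end{enumerate}
\end{coroll}

\subsection{The tight case}

Call $V$ \emph{tight} if $V^{U(k)} \to V_{\oU(k)}$ is bijective, $V$ is spanned by
$\oU(k)V^{U(k)}$, and no non-zero $U(k)$-stable subspace of $V$ dies in
$V_{\oU(k)}$. For reductive $G$ the first condition implies the other two, as
$U(k)$ and $\oU(k)$ are finite $p$-groups, and it holds for all irreducible $V$
\cite[Lemma~2.5]{Her}. Let $\fH_\lambda \subset \fH$ be the subring spanned by the
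double cosets that meet $L_\lambda(k)$.

\begin{prop}\label{prop:tight}\
\begin{enumerate}
\item If $V$ and $V'$ are tight, then $f \mapsto \Sat f \cdot E$ is an isomorphism
from $\HH_G(V,V')$ onto the space of folded series $c$ such that $c(\lambda)$ is
$\fH_\lambda$-linear for all $\lambda \in Y_-$.
\item Every $\fH\otimes\kb$-module is of the form $V^{U(k)}$ with $V$ tight.
\end{enumerate}
\end{prop}

\subsection{Weights}

A \emph{weight} is a tight $V$ with $\dim V^{U(k)} = 1$. For reductive $G$ the
weights are the irreducible representations. Let $J(V)$ be the set of
$a \in \Delta$ such that $M_a(k)$ stabilises the line $V^{U(k)}$.

Let $R$ be the set of $\gamma \in Q^+$ for which there is no antidominant $\delta$
with $0 < \delta \le \gamma$. Equivalently, $\gamma$ dominates no positive imaginary
coroot of $\bG$. For $J \subset \Delta$ put
\[ R_J = R \cap \sum_{a \in J}\Z a^\vee, \qquad E_J = \sum_{\gamma \in R_J} e^\gamma. \]

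Let $V$, $V'$ be weights, $J = J(V)$ and $J' = J(V')$. If the lines $V^{U(k)}$ and
$V'^{U(k)}$ are not isomorphic over $T(k)$, then $\HH_G(V,V') = 0$. Suppose that they
are, and identify them. Let $Y_-(V,V')$ be the set of $\lambda \in Y_-$ with
$\langle\lambda,a\rangle \ne 0$ for all $a$ in the symmetric difference of $J$ and
$J'$.

\begin{coroll}\label{cor:weights}
For $\lambda \in Y_-(V,V')$ there is a unique $T_\lambda \in \HH_G(V,V')$ supported on
$K\varpi^\lambda K$ such that $T_\lambda(\varpi^\lambda)$ is the identity on
$V^{U(k)}$. We have
\[
 \Sat\Bigl(\sum_{\lambda' \in Y_- \cap (\lambda + R_{J\cap J'})} T_{\lambda'}\Bigr)
   = e^\lambda\,\frac{E_{J \cap J'}}{E_J},
\]
and the sum on the left is finite. The map $\Sat$ is injective, and its image is
$E_{J\cap J'}/E_J$ times the space of series supported on $Y_-(V,V')$.

In particular, $\Sat$ is an isomorphism from $\HH_G(V)$ onto the algebra
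$\kb\ls{Y_-}$ of series with antidominant support. This algebra is commutative and
noetherian.
\end{coroll}

For reductive $G$ we have $\kb\ls{Y_-} = \kb[Y_-]$, $R = Q^+$ and
$E_{J\cap J'}/E_J = \prod_{a \in J \setminus J'}(1-e^{a^\vee})$. So we recover
\cite[Thm.~1.2]{Her} and the unramified case of \cite[Thm.~1.1]{AHV}. (The latter
works with coinvariants, which exchanges the roles of $V$ and $V'$.)

\subsection{Comparison with characteristic zero}

We will see that $E^{-1}$ is the reduction of a series $D \in \fH\ps{Q^+}$, an
operator-valued Gindikin--Karpelevich sum. Theorem~\ref{thm:main} has two halves. The
first is that $\Sat f\cdot D^{-1}$ is folded. This is special to characteristic $p$,
and it reduces to a computation on a tree. The second is that the coefficient of
$\Sat f \cdot D^{-1}$ at $\lambda \in Y_-$ is $f(\varpi^\lambda)|_{V^{U(k)}}$. This
holds over every coefficient ring (Proposition~\ref{prop:inversion}).

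For trivial $V$ in characteristic zero, the second half follows from Macdonald's
formula \cite{Mac}, \cite{BGR}; see also \cite{Sak}. Outside finite type, that
formula and the Gindikin--Karpelevich sum involve a correction factor
\cite{BGKP}, \cite{MPW}. Our argument does not need to know this factor, and it shows
that the scalar Gindikin--Karpelevich sum is congruent to $1/E_\Delta$ modulo $p$.

\subsection{Examples}

Let $G = \GL_3$ and suppose that $T(k)$ acts trivially on $V^{U(k)}$ and
$V'^{U(k)}$. For $i = 1,2$ put $A_i = \tau^*_{n_i}$ and $x_i = e^{\alpha_i^\vee}$. The
$A_i$ act as idempotents satisfying the braid relation, and $E^{-1}$ acts as
\[ 1 - A_1x_1 - A_2x_2 + (A_1A_2 + A_2A_1 - A_1A_2A_1)x_1x_2. \]

Next let $G$ be split of indecomposable affine type, and let $\delta$ be the smallest
positive imaginary coroot. Then
$E_\Delta = (1-e^\delta)\prod_{a}(1-e^{a^\vee})^{-1}$. So when $J = \Delta \ne J'$,
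the ``change of weight'' factor $E_{J\cap J'}/E_J$ acquires the denominator
$1 - e^\delta$.

\subsection{Previous work}

Henniart--Vign\'eras \cite{HV} extended Herzig's theorem to all connected reductive
groups and special parahoric subgroups. They define $\Sat$ in general and find its
image for irreducible $V$. The inverse was computed for split groups with simply
connected derived group in \cite[Prop.~5.1]{Her2} (see also Ollivier \cite{Oll}), and
for all reductive groups and pairs of irreducible representations by
Abe--Herzig--Vign\'eras \cite{AHV}. Cass--Xu \cite{CX} treat the trivial
representation of an arbitrary parahoric subgroup. For Kac--Moody groups, the Satake
isomorphism with trivial $V$ in characteristic zero is due to Braverman--Kazhdan
\cite{BK} and Gaussent--Rousseau \cite{GR}, and our support condition is theirs. We
keep the hypothesis of \cite{Her} that $G$ is unramified, so the ramified cases of
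\cite{HV} and \cite{AHV} are not covered here.

Several ideas in the proofs are borrowed. The elements $\tau_n^*$ are Vign\'eras's
\cite{Vig}. For finite $G(k)$ the correspondence between tight representations and
Hecke modules is due to Cabanes \cite{Cab}. The eigenvectors in
\S\ref{sec:inversion} are versions of Casselman's basis \cite{Cas} and of the
Yang--Baxter basis \cite{LLT}, and the way we use them is modelled on Macdonald's
formula and on Opdam's formula for the trace of an affine Hecke algebra \cite{Opd}.
In the Kac--Moody case we rely on H\'ebert's finiteness theorem \cite{Heb}.

\subsection{Organisation of the paper}

Section~\ref{sec:proofs} derives all the results above from a list of properties of
$K$, Lemma~\ref{lm:structure}. These are standard for reductive groups
(cf.\ \cite[\S3]{Her}). We prove them in general in Section~\ref{sec:km}.

\section{Proofs}\label{sec:proofs}

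\subsection{The groups}\label{sec:groups}

We use the following facts on $G(F)$ and $G(k)$, which come from their twin root
data \cite{Tits}, \cite{Rem}. The Weyl group $W = \NN/T$ is a Coxeter group with
generators $s_a$ $(a \in \Delta)$, represented by the $n_a$. We write $w_n$ for the
image of $n \in \NN$. The group $\NN$ is a set of representatives for each of
$U\backslash G/U$, $\oU\backslash G/\oU$ and $\oU\backslash G/U$ (the Bruhat and
Birkhoff decompositions), and $\oU \cap TU = 1$. The group $U$ is generated by root
groups. We have $U = U_a \ltimes N_a$, where $U_a = U \cap M_a$ and
$N_a = U \cap n_aUn_a^{-1}$ is normalised by $M_a$; likewise
$\oU = \oU_a \ltimes \oN_a$. The group $U \cap n\oU n^{-1}$ is a product of
$\ell(w_n)$ root groups and acts simply transitively on $UnU/U$. Finally,
\begin{equation}\label{eq:cells}
  UnU \setminus nU \subset \bigcup_{w_{n'} < w_n} \oU n' U .
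\end{equation}
If $\lambda \in Y_-$, then $w\lambda \ge \lambda$ for all $w \in W$, and the stabiliser
$W_\lambda$ is generated by the $s_a$ with $\langle\lambda,a\rangle = 0$.

For a subgroup $H$ we write $H(\OO) = H(F) \cap K$. Let $K(1)$ be the kernel of the
reduction map, $H(1) = H(F) \cap K(1)$, and $I(1) = U(\OO)K(1)$. Elements of $\NN(k)$
are lifted to $\NN(\OO)$ without comment.

\begin{lm}\label{lm:structure}
Let $\lambda, \lambda' \in Y_-$ and $t = \varpi^\lambda$.
\begin{enumerate}
\item We have
$G(F) = \coprod_{\mu \in Y} U(F)\varpi^\mu K = \coprod_{\mu \in Y} \oU(F)\varpi^\mu K$.
Let $\rho^+, \rho^- : G(F)/K \to Y$ be the two resulting maps.
\item We have $\rho^- \le \rho^+$, with equality only at the points $\varpi^\mu K$.
The map $(\rho^+,\rho^-)$ has finite fibres.
\item On $KtK$ we have $\rho^- \ge \lambda$. The set $KtK\varpi^{\lambda'}K$ is a union
of double cosets $K\varpi^{\lambda''}K$ with $\lambda'' \in Y_-$ and
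$\lambda'' \ge \lambda+\lambda'$.
\item There is a surjective homomorphism $\red : K \to G(k)$ that maps $H(\OO)$ onto
$H(k)$ for $H = U, \oU, N_a, \oN_a$. The group $M_a(\OO)$ is the standard hyperspecial
subgroup of $M_a(F)$, with its usual reduction map. Moreover
$K \cap N_a(F)M_a(F) = N_a(\OO)M_a(\OO)$, and likewise for $\oN_a$.
\item We have $I(1) = \oU(1)T(1)U(\OO)$. Conjugation by $t$ maps each of $\oU(\OO)$,
$\oU(1)$ into itself, and conjugation by $t^{-1}$ maps each of $U(\OO)$, $U(1)$ into
itself.
\item Every element of $K_t = K \cap t^{-1}Kt$ lies in
$\oU(\OO)\,n\,\oU(1)\,t^{-1}U(\OO)t$ for some $n \in \NN(\OO)$ with
$w_n \in W_\lambda$.
\end{enumerate}
\end{lm}

\subsection{The Hecke ring of $G(k)$}

In this subsection all groups are groups of $k$-points. The ring $\fH$ has the basis
$\tau_n = \sum_{x \in UnU/U} x$ $(n \in \NN)$, and $\tau_n\tau_{n'} = \tau_{nn'}$ when
lengths add. It contains $\Z[T]$, and it acts on $\fX$ on the right, commuting with
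$G$. Let $\fH_a$ be the subring spanned by the $\tau_n$ with $n \in M_a$.

\begin{lm}\label{lm:finite}\
\begin{enumerate}
\item The maps $\fX^U \to \fX_{\oU}$ and $\fX^{N_a} \to \fX_{\oN_a}$ are bijective.
Let $\pr : \fX \to \fH$ and $\pr_a : \fX \to \fX^{N_a}$ be the resulting projections.
\item The $\tau_n^*$ with $n \in \NN$ form a basis of $\fH$, and
$\tau_n^* \in \fH_\lambda$ if $w_n \in W_\lambda$.
\item For $n \in n_aT$ we have $\tau_n - \tau_n^* \in \Z[T]$ and
$\tau_n^*\tau_{n^{-1}} = |U_a|$.
\item $\fX$ is spanned by $\oU\fH$. For each $g \in G$, the map $\pr \circ\, g$ is a
finite sum of maps $h\cdot(\pr \circ\, u)$ with $h \in \fH$ and $u \in U$.
\end{enumerate}
\end{lm}

\begin{proof}
The first map in (1) is unitriangular by \eqref{eq:cells}, which also gives (2). Each
$N_a$-orbit and each $\oN_a$-orbit in $G/U$ contains exactly one point $mnU$ with
$m \in M_a$ and $s_aw_n > w_n$. The other points of $N_amnU = mN_anU$ lie in sets
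$\oN_aM_an'U$ with $w_{n'} < w_n$, again by \eqref{eq:cells}. So the second map is
unitriangular too.

For $u \in U_a \setminus \{1\}$ we have $un \in \oU_aTU_a$, whence the first claim in
(3). As $\pr$ is right $\fH$-linear,
$\tau_n^*\tau_{n^{-1}} = \sum_{u \in U_a}\pr(nun^{-1}U) = |U_a|$.

For (4) it suffices to see that the two spans in question are stable under each
$M_a$. Since $M_a$ normalises $N_a$ and $\oN_a$, and
$M_a = \oU_aTU_a \cup \oU_aTn_aU_a$, we need only consider $n_ah$ $(h \in \fH)$ and
$\pr\circ\, n_a$. We have $n_ah = \tau_{n_a}h - \sum_{u \ne 1}un_ah$, the sum being
over $U_a$, and this lies in the span of $\oU\fH$. The map
$\sum_{\bar u \in \oU_a}\pr\circ\, n_a\bar u$ is $\oU$-invariant and right
$\fH$-linear, so it equals $h\cdot\pr$ for some $h \in \fH$. Its terms with
$\bar u \ne 1$ are of the required form, because $n_a\bar u \in \oU_aTU_a$.
\end{proof}

By (3), the $\tau^*_{n_a}$ and all $\tau_n$ are invertible in $\fH_\Q$. If $V$ is any
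representation and $v \in V^U$, then there is a $G$-map $\fX \to V$ with
$U \mapsto v$. Hence
\begin{equation}\label{eq:coinv}
  gv \text{ and } \tau_g^*v \text{ have the same image in } V_{\oU}.
\end{equation}

\subsection{The Satake transform}

Until further notice the coefficient ring is an arbitrary commutative ring. By
Lemma~\ref{lm:structure}(1), $G(F)/K = \mathcal B/U(\OO)$, where $\mathcal B$ is the
group $\coprod_\mu \varpi^\mu U(F)$, and $\rho^+$ is a homomorphism on $\mathcal B$.
Call a subset of $G(F)/K$ \emph{small} if $\rho^+$ is bounded below on it and has
finite fibres. By Lemma~\ref{lm:structure}(2) any set on which $\rho^-$ is bounded
below is small. In particular every $f \in \HH_G(V,V')$ has small support. So
$\Sat f(\mu)$ is a finite sum. It takes values in $V'^{U(k)}$, because $U(\OO)$
permutes its terms.

The formula for $\Sat$ also makes sense for any function
$f_1 : G(F) \to \Hom(V',Z)$ that is right $K$-equivariant and has small support, $Z$
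being any module.

\begin{lm}\label{lm:hom}
For such $f_1$ and for $f \in \HH_G(V,V')$, the sum
$(f_1 * f)(g) = \sum_{x \in G(F)/K} f_1(x)f(x^{-1}g)$ is finite, $f_1*f$ has small
support, and $\Sat(f_1*f) = \Sat f_1\cdot\Sat f$. Convolution is associative and maps
$\HH_G(V',V'')\times\HH_G(V,V')$ to $\HH_G(V,V'')$.
\end{lm}

\begin{proof}
Take $g$ and $x$ in $\mathcal B$. Then $\rho^+(g) = \rho^+(x) + \rho^+(x^{-1}g)$, so
for given $\mu$ only finitely many pairs $(xK,gK)$ with $\rho^+(g) = \mu$ contribute.
Summing over $g$ first, we get
$\Sat(f_1*f)(\mu)v = \sum_x f_1(x)\,\Sat f(\mu-\rho^+(x))v$ for $v \in V^{U(k)}$, as
required. The same finiteness gives associativity. The last claim follows from
Lemma~\ref{lm:structure}(3).
\end{proof}

\begin{lm}\label{lm:values}
For $\lambda \in Y_-$, evaluation at $t = \varpi^\lambda$ identifies the elements of
$\HH_G(V,V')$ supported on $KtK$ with $\Hom_\lambda(V,V')$.
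\end{lm}

\begin{proof}
The possible values are the $\Psi$ with $txt^{-1}\Psi = \Psi x$ for all $x \in K_t$. By
Lemma~\ref{lm:structure}(6), $K_t$ is generated by $\oU(\OO)$, $t^{-1}U(\OO)t$, $T(\OO)$
and the $M_a(\OO)$ with $\langle\lambda,a\rangle = 0$. The groups of the last two kinds
commute with $t$, so they impose $L_\lambda(k)$-linearity. By
Lemma~\ref{lm:structure}(5), conjugation by $t$ induces an endomorphism of $\oU(k)$.
It is the identity on the root groups of $L_\lambda(k)$ and kills the others, so it is
a projection with kernel $\oU{}^\lambda(k)$. The same holds for $t^{-1}$ and $U(k)$,
and the lemma follows.
\end{proof}

Define $\kappa : G(F) \to \Hom(\fX,\fH)$ by $\kappa(\bar ux) = \pr\circ\, x$ for
$\bar u \in \oU(F)$, $x \in K$, and by zero outside $\oU(F)K$. Its support is small.
The coefficients of $\Sat\kappa$ are right $\fH$-linear endomorphisms of $\fH$. So
$\Sat\kappa$ is left multiplication by a series
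\[ D \in \fH\ps{Q^+}, \qquad D(0) = 1, \]
where we used Lemma~\ref{lm:structure}(2). In particular $D$ is invertible.

Let $\Sat_a$, $\kappa_a$ and $D_a \in \fH_a\ps{e^{a^\vee}}$ be the same objects for
$M_a$. In $\HH_{M_a}$ we allow all supports that are bounded below for the order
$\le$ of $G$. For $f \in \HH_G(V,V')$ put
\[ f^a(m) = \sum_{u \in N_a(F)/N_a(\OO)} f(mu)\Big|_{V^{N_a(k)}} \qquad (m \in M_a(F)). \]
Then $f^a \in \HH_{M_a}(V^{N_a(k)},V'^{N_a(k)})$, and $U = U_a \ltimes N_a$ gives
\begin{equation}\label{eq:trans}
  \Sat f = \Sat_a f^a.
\end{equation}

\begin{lm}\label{lm:factor}
There is a unit $h_0 \in \HH_{M_a}(\fX^{N_a(k)})$ such that $D = D_a\cdot\Sat_ah_0$ as
operators on $\fH$.
\end{lm}

\begin{proof}
Put $\kappa'(\bar ux) = \pr_a\circ\, x$ for $\bar u \in \oN_a(F)$, $x \in K$, and
$\kappa' = 0$ outside $\oN_a(F)K$. This function is left $M_a(\OO)$-equivariant. Let
$h_0 = (\kappa')^a$. We regard the values of $\kappa_a$ as maps
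$\fX^{N_a(k)} \to \fH$. As $\pr\circ\pr_a = \pr$, Lemma~\ref{lm:structure}(4) gives
\[ \kappa(g) = \sum_{m \in M_a(F)/M_a(\OO)} \kappa_a(m)\kappa'(m^{-1}g), \]
with at most one non-zero term. Hence $\kappa^a = \kappa_a * h_0$ and
$D = D_a\cdot\Sat_ah_0$. By Lemma~\ref{lm:structure}(2), $h_0(1) = 1$ and
$h_0(\varpi^\mu) = 0$ unless $\mu \ge 0$. So $\sum_{j\ge0}(1-h_0)^j$ converges to an
inverse of $h_0$.
\end{proof}

\subsection{Semisimple rank one}

Fix $a \in \Delta$ and put $n = n_a$, $z = e^{a^\vee}$. Number the vertices $x_j$
$(j \in \Z)$ of the standard apartment in the Bruhat--Tits tree of $M_a(F)$ so that
$M_a(\OO)$ fixes $x_0$ and $\varpi^{a^\vee}x_j = x_{j-2}$. Let $U_{a,j}$ and
$\oU_{a,j}$ be the stabilisers of $x_j$ in $U_a(F)$ and $\oU_a(F)$. The $U_{a,j}$
increase with $j$, each index being a positive power of $p$. We have
$U_{a,0} = U_a(\OO)$, $U_{a,-1} = U_a(1)$ and $\oU_{a,1} = \oU_a(1)$. Every
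$u \in U_{a,j} \setminus U_{a,j-1}$ can be written as
\begin{equation}\label{eq:mu}
  u = \bar u'\,\varpi^{-ja^\vee}n(u)\,\bar u'', \qquad
  \bar u',\bar u'' \in \oU_{a,j},\quad n(u) \in nT(\OO).
\end{equation}
The reduction of $n(u)$ depends only on $uU_{a,j-1}$. For $j = 1$, the non-trivial
cosets are indexed by $x \in k_a^\times$, and the reduction is $n_a(x)$. These are
matrix computations in $\SL_2$ and $\SU_3$ \cite[\S4.1]{BT}: if $y$ is the upper right
entry of $u$, then $U_{a,j}$ is defined by $\ord y \ge -j$, and the antidiagonal factor
in \eqref{eq:mu} depends only on $y$.

It follows that for $j \ge 1$
\[ D_a(ja^\vee) = \sum_{u \in (U_{a,j}\setminus U_{a,j-1})/U_{a,0}} \tau^*_{n(u)}, \]
which is divisible by $[U_{a,j-1}:U_{a,0}]$. Therefore
\begin{equation}\label{eq:Da}
  D_a \equiv 1 - \theta_az \pmod p.
\end{equation}

Suppose that $\langle\lambda,a\rangle \le 0$. Write $s_a\lambda = \lambda + da^\vee$, so
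that $\varpi^\lambda x_0 = x_d$. Let $u \in U_a(F)$, and let $i \ge 0$ be minimal with
$u \in U_{a,i}$. The distance from $x_0$ to $\varpi^{\lambda+ja^\vee}ux_0$ is
$|d-2j+i|+i$. Hence $\varpi^\mu u \in M_a(\OO)\varpi^\lambda M_a(\OO)$ if and only if
\begin{equation}\label{eq:sphere}
  \mu = \lambda+ja^\vee \quad\text{with}\quad i = j < d \quad\text{or}\quad i \le j = d.
\end{equation}

\begin{lm}\label{lm:rank-one}
Let $V$, $V'$ be representations of $M_a(k)$ over $\kb$ and let
$h \in \HH_{M_a}(V,V')$. Then $c = \Sat_ah\cdot D_a^{-1}$ satisfies the rules of
Definition~\ref{df:folded} for $a$.
\end{lm}

\begin{proof}
We may assume that $h$ is supported on the double coset of $\varpi^\lambda$, with
$\lambda$ and $d$ as above. Let $\Psi = h(\varpi^\lambda)$ and let $\psi$ be its
restriction to $V^{U_a(k)}$. If $d = 0$, then $\Sat_ah = e^\lambda\psi$ and
$c = e^\lambda\sum_{j \ge 0}\psi\theta_a^jz^j$, which satisfies the rules.

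Let $d \ge 1$. Then $\Psi$ factors through $V_{\oU_a(k)} \to V'^{U_a(k)}$, so
$\Psi mv = \psi\tau_m^*v$ for $m \in M_a(k)$ and $v \in V^{U_a(k)}$, by
\eqref{eq:coinv}. Suppose that $0 < j < d$, $\mu = \lambda+ja^\vee$ and
$u \in U_{a,j}\setminus U_{a,j-1}$. In \eqref{eq:mu}, both $\bar u''$ and
$\varpi^\mu\bar u'\varpi^{-\mu} \in \oU_{a,d-j}$ lie in $K(1)$. So
$h(\varpi^\mu u) = \Psi n(u)$. The terms with $j = d$ add up to
$\sum_u un\Psi n^{-1}$, where $u$ runs through $U_{a,0}/U_{a,-d}$. Altogether
\[
 \Sat_ah = e^\lambda\Bigl(\sum_{j=0}^{d-1}\psi D_a(ja^\vee)z^j
     + [U_{a,-1}:U_{a,-d}]\,\tau_n\psi\tau^*_{n^{-1}}z^d\Bigr).
\]
If $d \ge 2$, this equals $e^\lambda\psi D_a$ by \eqref{eq:Da}. Then $c = e^\lambda\psi$,
and the rules hold because $\langle\lambda+a^\vee,a\rangle \le 0$.

If $d = 1$, we are in the case of $\SL_2$, and
$\tau_n-\tau_n^* = \sum_{x \in k_a^\times} n_a(x)n$. As $\psi$ commutes with $T(k)$, we get
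$\tau_n\psi\tau^*_{n^{-1}} = \tau^*_n\psi\tau^*_{n^{-1}} - \psi\theta_a$. Thus
\[ c = e^\lambda\Bigl(\psi + \sum_{j\ge1}\tau_n^*\psi\tau^*_{n^{-1}}\theta_a^{j-1}z^j\Bigr), \]
which satisfies the rules as well.
\end{proof}

We also need a functional equation with rational coefficients. Normalise the Haar
measures on $U_a(F)$ and $\oU_a(F)$ so that the $\OO$-points have volume one. Let
$\delta_a(\mu)$ be the volume of $\varpi^\mu U_a(\OO)\varpi^{-\mu}$. Let $\mathbf s_a$ act
on formal series by $e^\mu \mapsto \delta_a(\mu)e^{s_a\mu}$, and trivially on the
coefficients. Put
\[ y_a = D_a^{-1}\tau_n^* \in \fH_a\ps z. \]

\begin{lm}\label{lm:funct}
Suppose that $f \in \HH_G(\fX_\Q)$ is supported on $K\varpi^\lambda K$, with
$\lambda \in Y_-$. Then $\Sat f$ is supported on a $W$-stable subset of $\lambda + Q^+$,
and
\[ \Sat f\cdot y_a = y_a\cdot\mathbf s_a(\Sat f). \]
\end{lm}

\begin{proof}
The set $M_a(F) \cap N_a(F)K\varpi^\lambda K$ is a union of double cosets of $M_a(\OO)$.
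So $\rho^+(K\varpi^\lambda K)$ is $s_a$-stable by \eqref{eq:sphere}. This holds for every
$a$, and the first claim follows.

By \eqref{eq:trans} it suffices to prove the equation for $\Sat_ah$, where
$h \in \HH_{M_a}(\fX_\Q^{N_a(k)})$ has compact support. The function
\[ (\kappa_a*h)(m) = \int_{\oU_a(F)}\pr\circ\, h(\bar um)\,d\bar u \]
is left $\oU_a(F)$-invariant and right $M_a(\OO)$-equivariant. By
Lemma~\ref{lm:finite}(1), $\pr$ identifies the $\oU_a(k)$-coinvariants of
$\fX^{N_a(k)}$ with $\fH$. So $(\kappa_a*h)(m) = \sum_\mu h'(\mu)\kappa_a(\varpi^{-\mu}m)$
for certain $h'(\mu) \in \End\fH_\Q$. Applying $\Sat_a$, we get
$D_a\cdot\Sat_ah = h'\cdot D_a$. On the other hand, for $v \in \fH_\Q$,
\begin{align*}
 h'(\mu)\tau_n^*v = (\kappa_a*h)(\varpi^\mu n)v
   &= \pr\Bigl(n\int_{U_a(F)}h(u\varpi^{s_a\mu})v\,du\Bigr)\\
   &= \delta_a(s_a\mu)\,\tau_n^*\,\Sat_ah(s_a\mu)v.
\end{align*}
Thus $h'\tau_n^* = \tau_n^*\,\mathbf s_a(\Sat_ah)$, and we eliminate $h'$.
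\end{proof}

\subsection{The inversion formula}\label{sec:inversion}

\begin{prop}\label{prop:inversion}
Let $V$, $V'$ be representations of $G(k)$ over any commutative ring. For
$f \in \HH_G(V,V')$ and $\lambda' \in Y_-$ we have
$(\Sat f\cdot D^{-1})(\lambda') = f(\varpi^{\lambda'})|_{V^{U(k)}}$.
\end{prop}

\begin{proof}
We first diagonalise the transforms of certain elements $f_\lambda \in \HH_G(\fX_\Q)$.
Then we bound the supports of the components of $D^{-1}$ in the eigenbasis. In the last
step we reduce the general case to the $f_\lambda$.

Put $\mathcal M = \fH_\Q\ps{Q^+}$ and $\Lambda = \Q[T(k)]\ps{Q^+}$. Let
$\varepsilon : \fH_\Q \to \Q[T(k)]$ be the projection that kills $\tau_n^*$ for
$n \in \NN(k)\setminus T(k)$. We write $1$ for $U(k) \in \fX$.

\emph{Step 1. The operators $\Theta_\lambda$.}
Let $\lambda \in Y_-$ and $t = \varpi^\lambda$. Lemma~\ref{lm:structure}(5) gives
\begin{gather*}
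  K \cap tI(1)t^{-1} \subset I(1), \qquad KtI(1) = KtU(\OO),\\
  I(1)tI(1) = K(1)tI(1) = \oU(1)tI(1).
\end{gather*}
By the first of these there is a unique $f_\lambda \in \HH_G(\fX_\Q)$ such that
$f_\lambda(g)1 = \red(x)U(k)$ if $g \in xtI(1)$ with $x \in K$, and $f_\lambda(g)1 = 0$ if
$g \notin KtI(1)$. Put $\Theta_\lambda = \Sat f_\lambda$. We claim that
\begin{equation}\label{eq:three}
  \Theta_\lambda|_{\Q[T(k)]} = e^\lambda, \qquad \varepsilon(D) = 1, \qquad
  \varepsilon D\Theta_\lambda = e^\lambda\varepsilon D.
\end{equation}

The first formula holds because $\mathcal B \cap KtU(\OO) = tU(\OO)$. For the others,
consider the function $\phi(g) = \varepsilon\kappa(g)1$. It is supported on
$\oU(F)T(\OO)I(1) = \oU(F)T(\OO)U(\OO)$. This set meets $\mathcal B$ in $U(\OO)$, so
$\varepsilon(D) = 1$. Next, $(\varepsilon\kappa*f_\lambda)(g)1$ is the sum of $\phi(x)$
over the cosets $xI(1)$ with $g \in xI(1)tI(1)$. We may take $x \in \oU(F)T(\OO)$. Then the
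sum vanishes unless $g \in \oU(F)T(\OO)tI(1)$. For $g = t$ we need
$t^{-1}x\bar ut \in \oU(1)T(1)$ for some $\bar u \in \oU(1)$, which forces $x \in I(1)$. By
equivariance, $(\varepsilon\kappa*f_\lambda)(g) = \varepsilon\kappa(t^{-1}g)$ for all $g$.
Now Lemma~\ref{lm:hom} gives the third formula.

\emph{Step 2. Eigenvectors.}
Let $w = s_{a_1}\cdots s_{a_l}$ be a reduced expression. The elements
$\beta_j = s_{a_1}\cdots s_{a_{j-1}}a_j^\vee$ lie in $Q^+\setminus\{0\}$ and satisfy
$w^{-1}\beta_j \in -Q^+$. The monoid $C_w$ that they generate depends only on $w$. Put
\[ y_w = y_{a_1}\cdot\mathbf s_{a_1}(y_{a_2})\cdots
     (\mathbf s_{a_1}\cdots\mathbf s_{a_{l-1}})(y_{a_l}). \]
This is a unit of $\fH_\Q\ps{C_w}$, with constant term
$\tau^*_{n_{a_1}}\cdots\tau^*_{n_{a_l}}$.

Apply $\mathbf s_{a_1}\cdots\mathbf s_{a_{j-1}}$ to the equation of Lemma~\ref{lm:funct}
for $a_j$. All the series that occur have support bounded below, so we may combine these
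equations to get
$\Theta_\lambda\cdot y_w = y_w\cdot(\mathbf s_{a_1}\cdots\mathbf s_{a_l})(\Theta_\lambda)$
as operators. By \eqref{eq:three}, $\Theta_\lambda$ therefore acts on
$\mathcal M_w = y_w\Lambda$ as a positive rational multiple of $e^{w\lambda}$.

Fix a reduced expression for each $w$. By Lemma~\ref{lm:finite}(3), the constant terms of
the $y_w$ form a basis of $\fH_\Q$ as a right $\Q[T(k)]$-module. So each
$m \in \mathcal M$ is uniquely a sum $\sum_w P_w(m)$ with $P_w(m) \in \mathcal M_w$, in
which only finitely many terms contribute to any given coefficient. Choose
$\eta \in Y_-$ with $W_\eta = 1$. The $w\eta$ are distinct, so the $\mathcal M_w$ are the
eigenspaces of $\Theta_\eta$. In particular they do not depend on the reduced
expressions. By \eqref{eq:three}, $\varepsilon D$ is the identity on $\mathcal M_1$ and
kills the other $\mathcal M_w$. That is,
\begin{equation}\label{eq:P1}
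  P_1 = \varepsilon D.
\end{equation}

\emph{Step 3. For all $h \in \fH_\Q$, the series $P_w(D^{-1}h)$ is supported on $C_w$.}
For $w = 1$ it equals $\varepsilon(h)$, by \eqref{eq:P1}. Suppose that the claim holds for
$w$, and let $s = s_a$ with $ws > w$. Put $\beta = wa^\vee$, so that
$C_{ws} = C_w + \Z_{\ge0}\beta$, and put $\mathcal A = \fH_{a,\Q}\ps{Q^+}$.

We may take $y_{ws} = y_wy$, where $y \in \fH_{a,\Q}\ps{e^\beta}$ has constant term
$\tau^*_{n_a}$. Then $\mathcal A = \Lambda \oplus y\Lambda$ and
$\mathcal M_w\oplus\mathcal M_{ws} = y_w\mathcal A$. The analogous equality holds for every
coset $\{w',w's\}$. So $P_w + P_{ws}$ commutes with right multiplication by $\fH_a$. Write
$(P_w+P_{ws})(D^{-1}h) = y_wr$ with $r \in \mathcal A$, and let
$\pi : \mathcal A \to \Lambda$ be the projection along $y\Lambda$. For $h' \in \fH_a$ we have
\[ \pi(rh') = y_w^{-1}P_w(D^{-1}hh'), \]
and this is supported on $C_w$ by hypothesis.

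Consider the $\Q\ps{Q^+}$-linear map
\[ \mathcal A \to \Lambda^2, \qquad r \mapsto \bigl(\pi(r),\ \pi(r\tau_{n_a^{-1}})\bigr). \]
Its matrix has entries in $\Q\ps{e^\beta}$. At $e^\beta = 0$, the first component is the
identity on $\Q[T(k)]$, and $b\tau^*_{n_a}$ is sent to $(0,|U_a(k)|\,b)$ for
$b \in \Q[T(k)]$, by Lemma~\ref{lm:finite}(3). So the matrix is invertible over
$\Q\ps{e^\beta}$. Hence $r$ is supported on $C_{ws}$, and so is
$P_{ws}(D^{-1}h) = y_w(r - \pi(r))$.

\emph{Step 4. The series $\Theta_\lambda(D^{-1}h)$ vanishes on $Y_-\setminus\{\lambda\}$.}
By Steps 2 and 3 it is supported on $\bigcup_w (w\lambda + C_w)$. If
$\lambda' \in w\lambda + C_w$ is antidominant, then
\[ \lambda' \le w^{-1}\lambda' \le \lambda \le w\lambda \le \lambda', \]
so $\lambda' = \lambda$.

\emph{Step 5. General $f$.}
We may assume that $f$ is supported on $KtK$, with $t = \varpi^\lambda$ and
$\lambda \in Y_-$. For $\lambda' = \lambda$ the proposition follows from
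Lemma~\ref{lm:structure}(2), (3). Let $\lambda' \ne \lambda$.

For a function $\Phi$ on $G(F)/I(1)$ and $h = \sum m_x\,x \in \fX = \Z[K/I(1)]$, write
$\Phi(gh) = \sum m_x\Phi(gx)$. If $v \in V^{U(k)}$ and $\Phi(g) = f(g)v$, then
$(\Sat f\cdot D^{-1})(\lambda')v$ equals
\begin{equation}\label{eq:univ}
  \sum_{\gamma \in Q^+}\ \sum_{u \in U(F)/U(\OO)}
     \Phi\bigl(\varpi^{\lambda'-\gamma}u\,D^{-1}(\gamma)\bigr).
\end{equation}
Here $\Phi$ is a function on $K(1)\backslash KtK/I(1)$, and \eqref{eq:univ} is a finite
linear combination of its values, with integer coefficients that do not depend on
$\Phi$. So it suffices to show that \eqref{eq:univ} vanishes when $\Phi$ is the
$\Q$-valued characteristic function of a single double coset.

By the Birkhoff decomposition of $G(k)$ and Lemma~\ref{lm:structure}(5), such a double
coset has the form $xK(1)tnI(1)$, where $x \in K$, $n \in \NN(\OO)$, and $w_n$ is minimal in
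$W_\lambda w_n$. We have $nI(1)n^{-1}I(1) \subset U'I(1)$, where $U'$ is the product of the
$\OO$-points of the root groups in $\oU \cap nUn^{-1}$. By minimality, none of these roots
vanishes on $\lambda$, so $tU't^{-1} \subset K(1)$. Thus the function
$g \mapsto \Phi(g\tau_n)$ is supported on $xK(1)tI(1) = xI(1)tI(1)$. Being invariant under
$K(1)$ on the left and $I(1)$ on the right, it is equal to a constant $C$ there.

It follows that for $h \in \fH_\Q$, the number $\Phi(gh)$ is $C$ times the coefficient of
$\red(x)U(k)$ in $f_\lambda(g)(h\tau_n^{-1})$. So \eqref{eq:univ} is $C$ times the
coefficient of $\red(x)U(k)\,e^{\lambda'}$ in $\Theta_\lambda(D^{-1}\tau_n^{-1})$. This is
zero by Step 4.
\end{proof}

\subsection{The kernel and the image}

From now on the coefficient field is $\kb$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that $\Sat f\cdot D^{-1}$ is folded. This can be checked on one vector
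$v \in V^{U(k)}$ at a time. Composing $f$ with the map $\fX\otimes\kb \to V$ that sends $1$
to $v$, we may assume that $V = \fX\otimes\kb$. Then \eqref{eq:trans} and
Lemma~\ref{lm:factor} give, for each $a \in \Delta$,
\[ \Sat f\cdot D^{-1} = \Sat_a(f^a*h_0^{-1})\cdot D_a^{-1}. \]
So the claim follows from Lemma~\ref{lm:rank-one}.

By Proposition~\ref{prop:inversion}, $\Sat f\cdot D^{-1}$ has the antidominant coefficients
required of $f^\sharp$. Taking for $f$ the unit of $\HH_G(\fX\otimes\kb)$, we see that the
reduction of $D^{-1}$ has the properties required of $E$. Uniqueness was noted after
Definition~\ref{df:folded}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:image}]
By the theorem, $\Sat f = 0$ if and only if $f(\varpi^\lambda)$ kills $V^{U(k)}$ for all
$\lambda \in Y_-$. In that case it kills the span of $\oU(k)V^{U(k)}$, by
Lemma~\ref{lm:structure}(5). This span is a subrepresentation by
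Lemma~\ref{lm:finite}(4), which proves (1). Part (2) follows from the theorem and
Lemma~\ref{lm:values}.
\end{proof}

\subsection{The tight case}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
(1) An element of $\Hom_\lambda(V,V')$ is $\fH_\lambda$-linear on $V^{U(k)}$. By
Corollary~\ref{cor:image} it remains to extend a given $\fH_\lambda$-linear map
$\psi : V^{U(k)} \to V'^{U(k)}$. Let $t = \varpi^\lambda$. We define
\[ \Psi\Bigl(\sum_i x_iv_i\Bigr) = \sum_i tx_it^{-1}\psi(v_i)
   \qquad (x_i \in K_t,\ v_i \in V^{U(k)}). \]
Every vector of $V$ has this form, as $\oU(\OO) \subset K_t$. Once $\Psi$ is well defined,
it has the equivariance required in the proof of Lemma~\ref{lm:values}.

Write $\pr$ also for $V \to V_{\oU(k)} \cong V^{U(k)}$, and likewise for $V'$. For
$x \in K_t$, Lemma~\ref{lm:structure}(5), (6) show that $x$ and $txt^{-1}$ reduce into the
same double coset $\oU(k)nU(k)$, with $w_n \in W_\lambda$. By \eqref{eq:coinv} and
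Lemma~\ref{lm:finite}(2), we have $\pr(txt^{-1}\psi(v)) = \psi(\pr(xv))$ for
$v \in V^{U(k)}$. Now suppose that $\sum x_iv_i = 0$, and put
$v' = \sum tx_it^{-1}\psi(v_i)$. Taking $x = t^{-1}utx_i$, we find that $\pr(uv') = 0$ for all
$u \in U(\OO)$. Since $V'$ is tight, $v' = 0$.

(2) Let $\mathfrak m$ be a module. For $v \in \mathfrak m$ define
$\phi_v : G(k) \to \mathfrak m$ by $\phi_v(g) = \tau_g^*v$, and let $V$ be the span of the
right translates of these functions. As $\pr$ is right $\fH$-linear, $v \mapsto \phi_v$ is an
$\fH$-linear map $\mathfrak m \to V^{U(k)}$. Evaluation at $1$ is a $\oU(k)$-invariant map
$V \to \mathfrak m$ that sends $\phi_v$ to $v$. By Lemma~\ref{lm:finite}(4), $V$ is spanned by
the $\oU(k)$-translates of the $\phi_v$, and a function in $V$ that vanishes on $U(k)$ is
zero. Hence $V^{U(k)} \cong \mathfrak m \cong V_{\oU(k)}$, and $V$ is tight.
\end{proof}

\subsection{Weights}

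\begin{proof}[Proof of Corollary~\ref{cor:weights}]
\emph{Step 1. The action of $\fH$.}
Let $v$ span $V^{U(k)}$. If $a \in J$, the $n_a(x)$ fix $v$, being products of elements of
$p$-power order. So $\tau^*_{n_a(x)}$ and $\theta_a$ act on $v$ by $1$.

If $a \notin J$, they act by $0$. Indeed, the span $V_a$ of $M_a(k)v$ is generated by $v$
over the $p$-group $\oU_a(k)$, by Lemma~\ref{lm:finite}(4) for $M_a$. If the
$\oU_a(k)$-fixed vector $n_a(x)v$ had non-zero image in $V_{\oU(k)}$, then it would generate
$V_a$ over $\oU_a(k)$ as well, and $V_a$ would be a line.

Thus the two lines are isomorphic over $\fH_\lambda$ exactly when
$\lambda \in Y_-(V,V')$. By Proposition~\ref{prop:tight}, $\Sat$ is injective, the
$T_\lambda$ exist and are unique, and $\HH_G(V,V')$ consists of their linear combinations
with support bounded below.

\emph{Step 2. For $\lambda \in Y_-(V,V')$, the series $c = e^\lambda E_{J\cap J'}$ is folded.}
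Note that $\langle b^\vee,a\rangle \le 0$ for $b \ne a$. So if $\langle\gamma,a\rangle > 0$,
every antidominant $\delta \le \gamma$ satisfies $\delta \le \gamma - a^\vee$. In that case
$\gamma \in R$ if and only if $\gamma - a^\vee \in R$.

Now let $\langle\mu,a\rangle > 0$, so that $\langle\mu-\lambda,a\rangle > 0$. If
$a \in J\cap J'$, both rules say that $c(\mu) = c(\mu-a^\vee)$, which we have just checked.
Otherwise $c(\mu) = 0$, and we must see that the rule gives zero. This is clear if
$a \notin J$. If $a \in J\setminus J'$ and $c(\mu-a^\vee) \ne 0$, then
$\langle\mu-a^\vee,a\rangle \le \langle\lambda,a\rangle < 0$. So the first rule applies, and it
gives zero because $a \notin J'$.

Taking $V' = V$ and $\lambda = 0$, we see that $E$ acts on $V^{U(k)}$ as $E_J$. In general,
every antidominant element of $\lambda + R_{J\cap J'}$ lies in $Y_-(V,V')$, and
Theorem~\ref{thm:main} gives the displayed formula. The description of the image follows by
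unitriangularity.

\emph{Step 3. Finiteness.}
The monoids $Y_-$ and $Z = Y_-\cap Q^+$ are finitely generated, by Gordan's lemma. Embed
$Y_-\cap(\lambda+Q^+)$ in $\Z_{\ge0}^\Delta\times\Z_{\ge0}^\Delta$ by sending $\lambda'$ to the
coordinates of $\lambda'-\lambda$ and the numbers $-\langle\lambda',a\rangle$. Two elements are
comparable in the product order exactly when they differ by an element of $\pm Z$. By
Dickson's lemma there are finitely many minimal elements. They include all elements of
$Y_- \cap (\lambda+R)$, so the sum in the corollary is finite. It also follows that
$Y_-\cap(\lambda+Q^+)$ is a finite union of translates of $Z$, for any $\lambda \in Y$. So
$\kb\ls{Y_-}$ is a finitely generated algebra over the noetherian ring $\kb\ps Z$.
\end{proof}

The description of $R$ by imaginary coroots follows from \cite[Thm.~5.4]{Kac}: the positive
imaginary coroots are the Weyl conjugates of the non-zero antidominant sums of simple
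coroots with connected support. Indeed, the connected components of a non-zero
$\delta \in Z$ are imaginary coroots. Conversely, if $\gamma \in Q^+$ dominates a positive
imaginary coroot, then it dominates its antidominant conjugate $\delta_0$. So it dominates
the coordinatewise maximum of the $\sigma^j\delta_0$, which is a non-zero element of $Z$.

\section{Kac--Moody arguments}\label{sec:km}

It remains to prove Lemma~\ref{lm:structure}. Parts (1)--(3) are known from the theory of
masures \cite{Rou}, \cite{GR}, \cite{Heb}. Apart from the finiteness in (2), everything can be
read off from highest weight modules, and we do so in order to treat the unramified case and
the reduction map at the same time.

For a dominant $\nu \in \Hom(\widetilde Y,\Z)$, let $L(\nu)$ be the $\Z$-form of the
irreducible highest weight module that is generated by a highest weight vector $v_\nu$ under
the integral enveloping algebra. Let $v_\nu^*$ be the coordinate of $v_\nu$. For every field
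$F'$ the group $\bG(F')$ acts on $L(\nu)\otimes F'$ \cite[\S\S2--3]{Rou}. In a basis of weight
vectors, $U$ and $\oU$ act by upper and lower unitriangular matrices. Let $\widetilde K$ be the
common stabiliser of the lattices $L(\nu)\otimes\widetilde\OO$, so that
$K = \widetilde K^\sigma$. We note three facts.
\begin{itemize}
\item[(a)] If $\nu$ is strictly dominant, then $g \in \oU TU$ if and only if
$v_\nu^*(gv_\nu) \ne 0$. This follows from the Birkhoff decomposition. For all $\nu$ we have
$v_\nu^*(\bar utuv_\nu) = \nu(t)$.
\item[(b)] The action on the sum of all $L(\nu)\otimes F'$ is faithful. Indeed, an element of
the kernel lies in $TU \cap T\oU = T$ by the two Bruhat decompositions, and the dominant
weights generate the character lattice.
\item[(c)] A factorisation of a matrix as a lower unitriangular matrix times an upper
unitriangular one is unique, and the factors are integral if the product is. This is
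Gaussian elimination, which applies because only finitely many weights lie above a given one.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lm:structure}]
Let $K_a$ be the standard hyperspecial subgroup of $M_a(F)$, and let $T_0$ be the maximal
compact subgroup of $T(F)$. These generate a subgroup $K^\circ$ of $K$. Let $G'$ be the group
generated by all $U_a(F)$ and $\oU_a(F)$. It contains $U(F)$ and $\oU(F)$, and
$G(F) = T(F)G'$. Put $Q = \sum\Z a^\vee$.

(1) The set $U(F)\varpi^{\mu+Q}K^\circ$ is stable under left multiplication by $U_a(F)$ and
$\oU_a(F)$, by $U = U_a\ltimes N_a$ and the Iwasawa decomposition of $\SL_2$ or $\SU_3$. So it
contains $G'\varpi^\mu T_0$. The same holds for $\oU$. This gives both decompositions, even with
$K^\circ$ in place of $K$. They are disjoint because
\begin{equation}\label{eq:ord}
  \ord(g^{-1}v_\nu) = -\langle\rho^+(g),\nu\rangle, \qquad
  \ord(v_\nu^*\circ g) = \langle\rho^-(g),\nu\rangle,
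\end{equation}
where valuations are taken with respect to the lattice. We also see that
$K = U(\OO)K^\circ \subset G'T_0$, and that $\rho^\pm \in \mu+Q$ on $G'\varpi^\mu T_0$.

(2) If $g = u\varpi^\mu x$ with $x \in K$, then
$v_\nu^*(gx^{-1}v_\nu) = \varpi^{\langle\mu,\nu\rangle}$. By \eqref{eq:ord}, the element
$\rho^+(g)-\rho^-(g)$ of $Q$ is non-negative on all dominant $\nu$, so it lies in $Q^+$. If it is
zero, we may translate by $\varpi^{-\mu}$ and assume that $gK = uK = \bar uK$. Then
$\bar u^{-1}u \in K$, and $u \in K$ by (c).

For the finiteness we may pass to $\widetilde F$, since $G(F)/K$ embeds in
$\bG(\widetilde F)/\widetilde K$ compatibly with $\rho^\pm$. Let $G_0$ be the stabiliser of the
origin in the masure of $\bG(\widetilde F)$. H\'ebert's theorem \cite[Thm.~5.6]{Heb} says that
an orbit of the positive unipotent subgroup and an orbit of the negative one meet in a finite
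subset of $\bG(\widetilde F)/G_0$. The group $G_0$ is generated by the $\widetilde\OO$-points of
the torus and of the real root groups, together with the elements of $\bG(\widetilde F)$ that
are $\widetilde\OO$-points of Mathieu's positive pro-unipotent group \cite[\S4]{Rou}. All of
these preserve the lattices. So $G_0 \subset \widetilde K$, and each fibre of
$(\rho^+,\rho^-)$ is the image of one of these finite sets.

(3) As $\lambda$ is antidominant, $\varpi^{-\langle\lambda,\nu\rangle}t$ has an integral matrix on
$L(\nu)$. By \eqref{eq:ord} we get $\rho^- \ge \lambda$ on $KtK$, and
$\rho^- \ge \lambda+\lambda'$ on $KtK\varpi^{\lambda'}K$.

Take a $K$-orbit in $KtK\varpi^{\lambda'}K/K$, and in it a point $gK$ at which $\rho^+$ is
minimal. We may assume that $g \in \oU(F)\varpi^\xi$. Write $g \in x\varpi^\mu U(F)$ with
$x \in K$. Part (2) applied to $g^{-1}$ gives $\mu \le \xi$. So
$\rho^+(x^{-1}g) \le \rho^-(g) \le \rho^+(g)$. By minimality these are equalities, and
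$gK = \varpi^\xi K$. Moreover $\xi$ is antidominant, since otherwise $s_a\xi < \xi$ for some $a$.

(4) Suppose first that $\sigma = 1$. The group $K$ acts on the sum of the $L(\nu)\otimes k$. By
(b), the image of $K^\circ$ is $G(k)$. Let $u \in U(\OO)$, and write $u = \bar ux$ with
$\bar u \in \oU(\OO)$ and $x \in K^\circ$. Then $v_\nu^*(xv_\nu) = 1$ for all $\nu$, so the image of
$x$ lies in $\oU(k)U(k)$ by (a). By the uniqueness in (c), $u$ acts as an element of $U(k)$. In
the same way $\oU(\OO)$ acts through $\oU(k)$. As $K = U(\OO)K^\circ$, this defines $\red$.

In general, the map $\widetilde K \to \bG(\tilde k)$ so defined commutes with $\sigma$, and we
restrict it to $K$. It is onto for $G$, $U$ and $\oU$, because the torus and the root groups
lift. The Cartan decomposition of $M_a(F)$ shows that any element of $N_a(F)M_a(F)$ lies in
$K_aN_a(F)\varpi^\mu K_a$ for some $\mu$. If the element is in $K$, then $\mu = 0$ by (1). So
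$K \cap N_a(F)M_a(F) = N_a(\OO)K_a$. In particular $M_a(\OO) = K_a$ and
$U(\OO) = U_a(\OO)N_a(\OO)$. Since $N_a = U\cap n_aUn_a^{-1}$, the group $N_a(\OO)$ maps into
$N_a(k)$, and hence onto it. The same argument applies to $\oN_a$.

(5) If $g \in I(1)$, then $v_\nu^*(gv_\nu) \equiv 1 \pmod\varpi$ for all $\nu$. By (a),
$g = \bar ut_1u$ with $t_1 \in T(1)$. By (c), $\bar u$ and $u$ lie in $K$, and
$\red(\bar u) \in \oU(k)\cap U(k) = 1$. Conjugation by $t$ multiplies the entries below the
diagonal by non-negative powers of $\varpi$. Conjugation by $t^{-1}$ does the same above the
diagonal. This gives the remaining claims.

(6) Let $g \in K_t$. By the Birkhoff decomposition of $G(k)$ and by (5), we can write
$g = \bar un\bar u_1u$ with $\bar u \in \oU(\OO)$, $n \in \NN(\OO)$, $\bar u_1 \in \oU(1)$ and
$u \in U(\OO)$. Let $\nu$ be strictly dominant. As $\bar u^{-1}g \in K_t$, the vector
$t\bar u^{-1}gt^{-1}v_\nu$ is non-zero modulo $\varpi$. It is congruent to
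$\varpi^{\langle w_n^{-1}\lambda-\lambda,\nu\rangle}nv_\nu$. Since $w_n^{-1}\lambda \ge \lambda$, we
get $w_n \in W_\lambda$. So $n$ commutes with $t$, and $u \in K_t$. This means that
$u \in t^{-1}U(\OO)t$.
\end{proof}

\end{document}
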